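\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{TTheorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\AAAA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\XXX}{\mathscr{X}}
\newcommand{\VVV}{\mathscr{V}}
\newcommand{\RRR}{\mathscr{R}}
\newcommand{\NNN}{\mathscr{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Kos}{\mathsf{K}}
\newcommand{\KMW}{\mathbf{K}^{\mathrm{MW}}}
\newcommand{\KM}{\mathbf{K}^{\mathrm{M}}}
\newcommand{\WW}{\mathbf{W}}
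\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\tA}{\widetilde{A}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tSR}{\widetilde{\mathrm{SR}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ang}[1]{\langle #1\rangle}

\begin{document}
\title{Integral Chow-Witt rings of toric stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that the integral Chow-Witt ring of every smooth toric stack over every field, with all its twists, is an explicit quadratic refinement of the Stanley-Reisner ring. This result and Iwanari's theorem on Chow rings both follow from a formula for the cohomology ring with coefficients in any commutative ring of homotopy modules.
\end{abstract}
\maketitle

\section*{Introduction}

The Chow-Witt ring of Barge-Morel and Fasel (\cite{BM}, \cite{Fa}) refines the Chow ring of a smooth variety by attaching symmetric bilinear forms to cycles. It has a component $\tA^p(X,\LL)$ for each codimension $p$ and each line bundle $\LL$. It is an algebra over the Grothendieck-Witt ring $\GW(k)$ of the base field, and taking ranks maps it to the Chow ring $A^*(X)$. The construction of Totaro and Edidin-Graham (\cite{To}, \cite{EG}) extends it to smooth quotient stacks (\cite{DM}).

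In this paper we determine this ring for all smooth toric stacks. Up to passing to a vector bundle, such a stack is a quotient $\XXX_{(\Delta,M)}=[U_\Delta/G]$. Here $\Delta$ is a simplicial complex on $\{1,\dots,n\}$, $U_\Delta\subset\AAAA^n$ is the associated open set, and $G\subset\GG_m^n$ has character group $\Gamma=\ZZ^n/M$. Our starting point is the following theorem.

\begin{TTheorem}[Iwanari \cite{I}]
Let $k$ be algebraically closed of characteristic zero, and suppose that $\XXX_{(\Delta,M)}$ comes from a simplicial stacky fan in the sense of \cite{I} whose rays span. Then
\[
A^*(\XXX_{(\Delta,M)})\cong\ZZ[D_1,\dots,D_n]\Big/\Big(\prod_{v\in\sigma}D_v\ (\sigma\notin\Delta),\ \sum_v m_vD_v\ (m\in M)\Big).
\]
\end{TTheorem}

This presentation was extended by Jiang-Tseng \cite{JT} to stacks with generic stabilizers, by Edidin-More \cite{EM} to Artin stacks, and by Suzuki \cite{Su} to all smooth toric stacks in the sense of Geraschenko-Satriano \cite{GS}.

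Much less is known about Chow-Witt rings. There are computations for projective spaces (\cite{Fa3}), for $B\mu_{2r}$ and the moduli stacks of elliptic curves (\cite{DM}), and for some products of classifying stacks (\cite{La}). Hornslien \cite{Ho} studied the cellular $\AAAA^1$-homology of $U_\Delta$. Liu-Peng \cite{LP} did so for smooth toric varieties, and obtained an additive decomposition for pure shellable fans. The closest result on the ring structure is that of Liu-Liu-Xu \cite{LLX}. They give an algorithm for {\it smooth projective toric varieties over a real closed field}, using the topology of the real points and the fiber product formula of Hornbostel-Wendt \cite{HW}. Real points are not available over a general field, and the fiber product formula fails for stacks (cf. Example~\ref{exam}).

\vspace{1mm}

To state our main result, put $\nu=\ang{-1}$ and $h=1+\nu$ in $\GW(k)$, and let $I(k)$ be the ideal of elements of rank zero. Let $P$ be the $\GW(k)$-algebra on generators $s_v^{\pm1}$ of degree $0$ and $D_v$ of degree $1$, which commute except that $D_vs_v=\nu s_vD_v$ and $D_wD_v=\nu D_vD_w$ for $v\ne w$, modulo the monomials $\prod_{v\in\sigma}D_v$ with $\sigma\notin\Delta$. It has a $\nu$-derivation $\delta$ with $\delta s_v=D_v$ and $\delta D_v=0$. Put $E_b=\delta(s^b)$ for $b\in\ZZ^n$.

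\begin{TTheorem}[cf. Theorem~\ref{main2}]
For every field $k$ and every pair $(\Delta,M)$ there is a natural isomorphism of graded $\GW(k)$-algebras
\[
\frac{\{x\in P\mid \delta x\in hP\}}
{\big(I(k)E_b,\ E_{b+m}-E_b,\ hs^{b+m}-hs^b,\ s^{2m}-1\big)}
\stackrel{\sim}{\to}\bigoplus_{p\ge0,\ \chi\in\Gamma}\tA^p(\XXX_{(\Delta,M)},\LL_\chi),
\]
where $b$ ranges over $\ZZ^n$ and $m$ over $M$. It sends $E_b$ to the Euler class of $\LL_b$. The classes of the torus-invariant substacks satisfy
\begin{equation}
\tag*{(*)}
[\VVV(\sigma)]\cdot[\VVV(\tau)]=[\VVV(\sigma\cup\tau)]
\end{equation}
whenever $\sigma\cap\tau=\emptyset$.
\end{TTheorem}

The relation $E_m=E_0=0$ lifts the linear relation $\sum_vm_vD_v=0$. Both theorems above describe the diagonal part of a larger ring, which we also compute.

\begin{TTheorem}[cf. Theorem~\ref{main}]
Let $R$ be a commutative ring in the category of homotopy modules, such as Milnor or Milnor-Witt $K$-theory. Then the ring $\bigoplus_{p,q,\chi}H^p(\XXX_{(\Delta,M)},R_q(\LL_\chi))$ is the cohomology of the differential graded ring of Definition~\ref{kos}, a deformation of the Koszul complex of the face ring of $\Delta$.
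\end{TTheorem}

The subring in the numerator of the first formula cannot be replaced by a polynomial ring. The Chow-Witt ring is generated by classes of degree zero and Euler classes of line bundles {\it exactly when $\Delta$ is a simplex} (Corollary~\ref{add}). It need not be finitely generated over $\GW(k)$, even for a smooth projective toric variety over $\QQ$ (Example~\ref{exam}). Nevertheless its dependence on the field is simple. We show that
\[
\tA^p(\XXX_{(\Delta,M)},\LL_\chi)\cong F^p_\chi\oplus\bigoplus_a\tH^{p-1}(\Delta_a;\W(k)/\ZZ),
\]
where the $\Delta_a$ are finitely many full subcomplexes of $\Delta$, and $F^p_\chi$ is an explicit finitely generated abelian group that depends on $k$ only through its level.

\vspace{1mm}

The method is modelled on Franz's computation of the cohomology rings of real toric spaces \cite{Fr}, which uses the normalized bar construction of $\ZZ/2$ in each coordinate. We use the bar construction of $\GG_m$. It is just as small, because the cohomology of $\GG_m$ is free of rank two over that of the base field. Full subcomplexes play the same role for real toric spaces in the formula of Suciu-Trevisan and Choi-Park (see \cite{CP}), and in \cite{LP}.

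Section 1 constructs the Koszul complex and computes the cohomology ring. Section 2 derives the presentation of the Chow-Witt ring and its additive structure, and ends with examples.

\vspace{2mm}

{\bf Notations And Conventions.}
The field $k$ is arbitrary. Put $V=\{1,\dots,n\}$, let $e_v$ be the standard basis of $\ZZ^n$, and write $e_\sigma=\sum_{v\in\sigma}e_v$. A simplicial complex $\Delta$ on $V$ contains $\emptyset$ but need not contain all singletons. For $\sigma\subset V$ let $U_\sigma\subset\AAAA^n$ be the locus where $x_v\ne0$ for all $v\notin\sigma$, and put $U_\Delta=\bigcup_{\sigma\in\Delta}U_\sigma$. For any subgroup $M\subset\ZZ^n$ put
\[
\Gamma=\ZZ^n/M,\qquad G=\Spec k[\Gamma],\qquad T=\GG_m^n/G=\Spec k[M],
\]
and $\XXX=\XXX_{(\Delta,M)}=[U_\Delta/G]$. The homogeneous functions of degree $\chi\in\Gamma$ form a line bundle $\LL_\chi$. We write $\LL_b$ if $\chi$ is the class of $b\in\ZZ^n$, and $\LL_v$ for $\LL_{e_v}$. The substack $\VVV(\sigma)$ is cut out by the sections $x_v$ of $\LL_v$ for $v\in\sigma$.

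For the stacks in Iwanari's theorem, $V$ is the set of rays, and $M$ is embedded by pairing with their chosen generators (\cite[Section 1]{I}). A general smooth toric stack is $[X/H]$, where $X$ is a smooth toric variety and $H$ is a diagonalizable group acting through the torus $T_X$ (\cite{GS}). Cox's construction \cite{C} writes $X$ as a free quotient of some $U_\Delta$. Hence $[X/H]=[U_\Delta/G]$ with $G=H\times_{T_X}\GG_m^n$. If $G\to\GG_m^n$ has a kernel, we multiply $U_\Delta$ by a faithful representation of $G$. This replaces the stack by a vector bundle over it and changes none of the rings below (Remark~\ref{totaro}). So the stacks $\XXX_{(\Delta,M)}$ cover all cases.

Let $\KMW$ be the sheaf of Milnor-Witt $K$-theory. We call its grading the {\it weight}. Thus $\eta$ has weight $-1$, the symbol $[a]$ of a unit has weight $1$, and $\ang{a}=1+\eta[a]$. Put $\epsilon=-\nu$. For $j\in\ZZ$ put $j_\epsilon=\frac j2h$ if $j$ is even, and $j_\epsilon=1+\frac{j-1}2h$ if $j$ is odd. We use the following facts from \cite[Section 3.1]{Mo}. The ring $\KMW$ is {\it $\epsilon$-commutative}, that is, $xy=\epsilon^{qq'}yx$ in weights $q,q'$, and
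\begin{equation}\label{mw}
[ab]=[a]+\ang{a}[b],\quad [a^j]=j_\epsilon[a],\quad [a]^2=[-1][a],\quad \eta h=0.
\end{equation}
One has $\KMW_0(k)=\GW(k)$, and for $j>0$ multiplication by $\eta^j$ identifies $\W(k)=\GW(k)/(h)$ with $\KMW_{-j}(k)$. Moreover $I(k)=\eta\KMW_1(k)$, so $hI(k)=0$.

A {\it coefficient ring} is a Zariski sheaf $R=(R_q)_{q\in\ZZ}$ of $\epsilon$-commutative graded $\KMW$-algebras on smooth $k$-schemes such that, for every smooth $S$,
\begin{itemize}
\item[(H1)] $H^p(S\times\AAAA^1,R_q)=H^p(S,R_q)$;
\item[(H2)] $H^p(S\times\GG_m,R_q)\cong H^p(S,R_q)\oplus H^p(S,R_{q-1})$, by pullback and by multiplication with $[\lambda]$, where $\lambda$ is the coordinate of $\GG_m$;
\item[(H3)] removing from $S$ a closed subset of codimension at least $p+2$ does not change $H^p(S,R_q)$.
\end{itemize}
By Morel's theorems (\cite[Chapter 5]{Mo}, \cite{Mo2}), every commutative ring in the category of homotopy modules over a perfect field is a coefficient ring. If it is defined over a perfect subfield of $k$, such as the prime field, it gives a coefficient ring over $k$ by passage to the limit. Examples are $\KMW$, Milnor $K$-theory $\KM=\KMW/\eta$, the powers $\mathbf I^*$ of the fundamental ideal, and $\KMW[\eta^{-1}]$, each of whose components is the Witt sheaf $\WW$. An arbitrary homotopy module $F$ is covered by the square-zero extension $\KMW\oplus F$.

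For a line bundle $\LL$ put $R_q(\LL)=R_q\otimes_{\ZZ[\GG_m]}\ZZ[\LL^\times]$, where a unit $a$ acts on $R_q$ by $\ang{a}$. For a trivialization $l$ write $\ang{l}=1\otimes l$. The rule $\ang{l}\ang{l'}=\ang{ll'}$ makes
\[
\RRR=\bigoplus_{q\in\ZZ,\ \chi\in\Gamma}R_q(\LL_\chi)
\]
an $\epsilon$-commutative sheaf of rings on the Zariski site of smooth $k$-schemes mapping to $\XXX$. Its cohomology is taken on this site, separately for each $(q,\chi)$, and carries the cup product. We have $A^p(\XXX)=H^p(\XXX,\KM_p)$ and $\tA^p(\XXX,\LL)=H^p(\XXX,\KMW_p(\LL))$; see Remark~\ref{totaro} for the comparison with finite-dimensional approximations.

\section{Milnor-Witt Koszul complexes}

Fix a coefficient ring $R$. In this section we compute the ring $H^*(\XXX,\RRR)$.

\begin{Definition}\label{kos}
Let $B$ be the $\epsilon$-commutative $R(k)$-algebra generated by $s_1^{\pm1},\dots,s_n^{\pm1}$ of weight $0$ and $u_m$ $(m\in M)$ of weight $1$, subject to
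\begin{equation}\label{relB}
u_{m+m'}=u_m+s^mu_{m'},\qquad \eta u_m=s^m-1,\qquad u_m^2=[-1]u_m.
\end{equation}
The {\it Milnor-Witt Koszul complex} $\Kos_{(\Delta,M)}$ is the ring generated by $B$ and $D_1,\dots,D_n$, subject to
\begin{equation}\label{relD}
\begin{gathered}
D_vc=\epsilon^qcD_v\quad(c\in R_q(k)),\qquad D_vs^b=\nu^{b_v}s^bD_v,\\
D_vu_m=\big(\epsilon u_m+[(-1)^{m_v}]s^m\big)D_v,\qquad D_wD_v=\nu D_vD_w\quad(v\ne w),
\end{gathered}
\end{equation}
and to $\prod_{v\in\sigma}D_v=0$ for $\sigma\notin\Delta$. It is graded by {\it degree}, {\it weight} and {\it twist}, with values in $\NN\times\ZZ\times\Gamma$. The elements $c$, $s_v$, $u_m$, $D_v$ lie in $(0,q,0)$, $(0,0,e_v)$, $(0,1,0)$, $(1,1,e_v)$ respectively. The differential satisfies $d(xy)=(dx)y+(-1)^{\deg x}x\,dy$ and
\begin{equation}\label{diff}
dc=0,\qquad dD_v=0,\qquad ds^b=\eta E_b,\qquad du_m=E_m,
\end{equation}
where $E_b=\sum_v(b_v)_\epsilon\,s^{b-e_v}D_v$ for $b\in\ZZ^n$.
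\end{Definition}

We write $D^\alpha=D_1^{\alpha_1}\cdots D_n^{\alpha_n}$ and $|\alpha|=\sum_v\alpha_v$. That $d$ is well defined and has square zero will follow from Lemma~\ref{chart}.

\begin{Remark}\label{milnor}
Let $R=\KM$. Then $\nu=1$ and $s^m=1$ for $m\in M$. The part of twist zero is generated over $R(k)$ by the $u_m$ and $t_v=s_v^{-1}D_v$, and $du_m=\sum_vm_vt_v$. It differs from the usual Koszul complex of the face ring only by the terms that contain $[-1]$.
\end{Remark}

\begin{Theorem}\label{main}
There is an isomorphism of graded $R(k)$-algebras
\[
H^*(\Kos_{(\Delta,M)})\stackrel{\sim}{\longrightarrow}\bigoplus_{p,q,\chi}H^p(\XXX_{(\Delta,M)},R_q(\LL_\chi)),
\]
natural in $R$ and compatible with inclusions of simplicial complexes.
\end{Theorem}

We first resolve $\RRR$ on each chart $\XXX_\sigma=[U_\sigma/G]$, then compute the sections of the resolution, and finally glue.

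\subsection{A multiplicative resolution}

Let $\sigma\subset V$ be any subset, and let $\alpha\in\NN^n$ have support in $\sigma$. Let $\pi_\alpha:Y^\sigma_\alpha\to\XXX_\sigma$ classify families $(y_{v,i})$, indexed by $v\in\sigma$ and $0\le i\le\alpha_v$, in which $y_{v,i}$ is a trivialization of $\LL_v$. Put
\[
y_v=y_{v,0}\ \ (v\in\sigma),\qquad y_v=x_v\ \ (v\notin\sigma),\qquad \lambda_{v,i}=y_{v,i}/y_{v,i-1}.
\]
Then $y^b=\prod_vy_v^{b_v}$ trivializes $\LL_b$, and $y^m$ is an invertible function for $m\in M$. For $\tau\subset\sigma$ the functions $x_v/y_v$ $(v\in\sigma)$, $y^m$ and $\lambda_{v,i}$ give an isomorphism
\begin{equation}\label{Y}
\pi_\alpha^{-1}(\XXX_\tau)\cong\AAAA^\tau\times\GG_m^{\sigma-\tau}\times T\times\GG_m^{|\alpha|}.
\end{equation}
Indeed, before dividing by $G$ we can take the $x_v/y_v$ $(v\in\sigma)$, the point $(y_v)_{v\in V}$ of $\GG_m^n$ and the $\lambda_{v,i}$ as coordinates. In these coordinates $G$ acts only on the factor $\GG_m^n$, by translation. In particular $Y^\sigma_\alpha$ is a smooth scheme.

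Omitting and repeating the $y_{v,i}$ makes $Y^\sigma_\bullet$ a multisimplicial scheme. Let $\NNN^\sigma=\bigoplus_\alpha\NNN^\sigma_\alpha$ be the normalized total complex of the sheaves $\pi_{\alpha*}\RRR$. Thus $\NNN^\sigma_\alpha$ has degree $|\alpha|$ and consists of the sections that vanish on every locus $\lambda_{v,i}=1$. For $f\in\NNN^\sigma_\alpha$, the component of $df$ in $\NNN^\sigma_{\alpha+e_v}$ is
\[
\sum_{i=0}^{\alpha_v+1}(-1)^{\alpha_1+\dots+\alpha_{v-1}+i}f(\dots,\widehat{y_{v,i}},\dots).
\]
The Alexander-Whitney product of $f$ with $g\in\NNN^\sigma_\beta$ is
\[
fg=(-1)^{\sum_{v>w}\alpha_v\beta_w}\,f\big((y_{v,i})_{0\le i\le\alpha_v}\big)\,g\big((y_{v,\alpha_v+i})_{0\le i\le\beta_v}\big).
\]
This makes $\NNN^\sigma$ a sheaf of differential graded rings with a homomorphism $\RRR\to\NNN^\sigma$.

For $\tau\subset\sigma$, substitute $y_{v,i}=x_v$ for all $v\in\sigma-\tau$ and all $i$. This is a multisimplicial map $Y^\tau_\bullet\to Y^\sigma_\bullet$ if we regard the source as constant in the additional directions. It induces a homomorphism of differential graded rings
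\[
r_{\sigma\tau}:\NNN^\sigma|_{\XXX_\tau}\to\NNN^\tau,
\]
which kills $\NNN^\sigma_\alpha$ unless $\supp\alpha\subset\tau$. These homomorphisms are transitive and commute with the maps from $\RRR$.

\begin{Lemma}\label{res}
The complex $\NNN^\sigma$ is a resolution of $\RRR$ on $\XXX_\sigma$. Moreover $H^p(\XXX_\tau,\NNN^\sigma_\alpha)=0$ for all $\tau\subset\sigma$ and $p>0$.
\end{Lemma}

\begin{proof}
Locally every $\LL_v$ has a trivialization, which gives an extra degeneracy in the direction $v$. Contracting one direction after another, we see that the unnormalized total complex resolves $\RRR$. The normalized complex is quasi-isomorphic to it, and $\NNN^\sigma_\alpha$ is a direct summand of $\pi_{\alpha*}\RRR$.

Locally $\pi_\alpha$ is a projection $S\times\GG_m^j\to S$. By (H2), each graded piece of $R^i\pi_{\alpha*}\RRR$ is locally the sheafification of a finite sum of presheaves $H^i(-,R_q)$. It therefore vanishes for $i>0$. Hence $H^p(\XXX_\tau,\pi_{\alpha*}\RRR)$ is the cohomology of the scheme \eqref{Y}, on which all $\LL_\chi$ are trivial. This vanishes for $p>0$ by (H1) and (H2).
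\end{proof}

\begin{Remark}\label{totaro}
Let $\XXX'$ be an open substack of a vector bundle over $\XXX$, whose complement has codimension $c$. The cover $\pi_0^{-1}(\XXX)\cong U_\Delta\times T$ of $\XXX$ given by $\sigma=V$ is Zariski locally split. Its \v Cech nerve consists of smooth schemes on which all $\LL_\chi$ are trivial. Apply (H1) and (H3) to each term, and compare the descent spectral sequences for $\XXX$ and $\XXX'$. We get $H^p(\XXX,\RRR)\cong H^p(\XXX',\RRR)$ for $p<c-2$. Thus our rings are invariant under vector bundles. Taking $\XXX'$ to be a scheme shows that they are the rings of \cite{EG} and \cite{DM}.
\end{Remark}

\subsection{Sections over a chart}

Write $\Kos_\sigma$ for the ring of Definition~\ref{kos} attached to the complex of all subsets of $\sigma$.

\begin{Lemma}\label{chart}
The assignment
\[
s^b\mapsto\ang{y^b},\qquad u_m\mapsto[y^m],\qquad D_v\mapsto\ang{y_v}[\lambda_{v,1}]\in\NNN^\sigma_{e_v}\quad(v\in\sigma)
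\]
defines an isomorphism of $R(k)$-algebras $\Kos_\sigma\to\NNN^\sigma(\XXX_\sigma)$. Under it the differential is \eqref{diff}, and $r_{\sigma\tau}$ is the quotient map $\Kos_\sigma\to\Kos_\tau$. The ring $\Kos_\sigma$ is a free left $B$-module on the $D^\alpha$ with $\supp\alpha\subset\sigma$.

Let $m^1,\dots,m^r$ be a basis of $M$. Then $B$ is a free $R(k)$-module on the elements
\begin{equation}\label{basis}
s^bu_\kappa,\qquad u_\kappa=\prod_{j\in\kappa}u_{m^j},
\end{equation}
where $b$ runs over representatives of $\Gamma$, $\kappa\subset\{1,\dots,r\}$, and the product is taken in increasing order.
\end{Lemma}

\begin{proof}
The relations \eqref{relB} follow from \eqref{mw}. Fix $v\in\sigma$, and put $\lambda=\lambda_{v,1}$ and $t_v=[\lambda]\in\NNN^\sigma_{e_v}$. For $f\in\NNN^\sigma_0$ let $f'$ be obtained by replacing $y_v$ with $\lambda y_v$. By definition $ft_v=f[\lambda]$ and $t_vf=[\lambda]f'$, and the component of $df$ in $\NNN^\sigma_{e_v}$ is $f'-f$. We have $c'=c$ for constants, and \eqref{mw} gives
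\[
\ang{y^b}'=\ang{y^b}\big(1+\eta\,(b_v)_\epsilon[\lambda]\big),\qquad
[y^m]'=[y^m]+\ang{y^m}(m_v)_\epsilon[\lambda].
\]
This proves the formulas for $dc$, $ds^b$ and $du_m$. Since $j_\epsilon[\lambda]^2=[(-1)^j][\lambda]$, it also gives
\[
t_vc=\epsilon^qct_v,\quad t_v\ang{y^b}=\nu^{b_v}\ang{y^b}t_v,\quad
t_v[y^m]=\big(\epsilon[y^m]+[(-1)^{m_v}]\ang{y^m}\big)t_v.
\]
For $v<w$ we have $t_wt_v=-[\lambda_{w,1}][\lambda_{v,1}]=\nu t_vt_w$. The element $\ang{y_v}$ is central in $\NNN^\sigma_0$ and commutes with $t_w$ for $w\ne v$. So the elements $\ang{y_v}t_v$ satisfy \eqref{relD}. Finally
\[
dt_v=[\lambda_{v,2}]-[\lambda_{v,1}\lambda_{v,2}]+[\lambda_{v,1}]=-\eta t_v^2,\qquad d\ang{y_v}=\eta\ang{y_v}t_v,
\]
so $d(\ang{y_v}t_v)=0$. Hence the homomorphism exists and is compatible with \eqref{diff}. The assertion on $r_{\sigma\tau}$ is clear on generators.

By \eqref{relB}, $B$ is generated by the $s_v^{\pm1}$ and the $u_{m^j}$. Also
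\[
s^{2m}=(1+\eta u_m)^2=1+\eta hu_m=1,
\]
so $s^{\pm m^j}=1+\eta u_{m^j}$. It follows that the elements \eqref{basis} span $B$. By \eqref{relD}, the $D^\alpha$ span $\Kos_\sigma$ over $B$.

On the other hand, apply (H1) and (H2) to \eqref{Y} with $\tau=\sigma$. For $\alpha=0$ we find that the images of the elements \eqref{basis} form a basis of $\RRR(Y^\sigma_0)$. Thus $B\cong\RRR(Y^\sigma_0)$. In general $\RRR(Y^\sigma_\alpha)$ is a free $B$-module on the ordered products of distinct symbols $[\lambda_{v,i}]$. Since $[1]=0$, its normalized part is free of rank one on the product of all these symbols. That product is $t_1^{\alpha_1}\cdots t_n^{\alpha_n}$, which differs from the image of $D^\alpha$ by a unit of $B$.
\end{proof}

The monomials $\prod_{v\in\sigma}D_v$ are cocycles of $\Kos_V$, so $d$ descends to the quotient $\Kos_{(\Delta,M)}$. Since $D_vB\subset BD_v$, we have
\begin{equation}\label{free}
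\Kos_{(\Delta,M)}=\bigoplus_{\supp\alpha\in\Delta}B\,D^\alpha.
\end{equation}

\subsection{Gluing the charts}

\begin{proof}[Proof of Theorem~\ref{main}]
The charts $\XXX_\sigma$ $(\sigma\in\Delta)$ cover $\XXX$, and $\XXX_\sigma\cap\XXX_\tau=\XXX_{\sigma\cap\tau}$. Choose a total order on $\Delta$. Given differential graded rings $F(\sigma)$ with transitive maps $F(\sigma)\to F(\tau)$ for $\tau\subset\sigma$, let $\check C(F)$ be the total complex of
\[
\bigoplus_{\sigma_0<\dots<\sigma_j}F(\sigma_0\cap\dots\cap\sigma_j),
\]
with the \v Cech cup product. The maps $r_{V\sigma}$ and the quotient maps give homomorphisms of differential graded rings
\[
\check C\big(\sigma\mapsto\NNN^V(\XXX_\sigma)\big)\longrightarrow
\check C(\sigma\mapsto\Kos_\sigma)\longleftarrow\Kos_{(\Delta,M)}.
\]
By Lemma~\ref{res}, $\NNN^V$ is a multiplicative resolution of $\RRR$ whose terms are acyclic on all intersections of charts. So the cohomology ring of the left term is $H^*(\XXX,\RRR)$.

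Each $r_{V\sigma}$ is a map between two acyclic resolutions of $\RRR$ on $\XXX_\sigma$. Hence the left arrow is a quasi-isomorphism.

In the middle term, the \v Cech differential preserves the decomposition by the monomials $D^\alpha$. The summand of $D^\alpha$ is the cochain complex, with coefficients in $B$, of the simplex whose vertices are the $\sigma\in\Delta$ containing $\supp\alpha$. It is zero if $\supp\alpha\notin\Delta$, and it is a resolution of $B$ otherwise. By \eqref{free} the right arrow is a quasi-isomorphism. All the maps are natural in $R$ and in $\Delta$.
\end{proof}

\begin{Corollary}\label{chow}
For every field $k$, the Stanley-Reisner presentation in the Introduction holds for $A^*(\XXX_{(\Delta,M)})$.
\end{Corollary}

\begin{proof}
Take $R=\KM$ and twist zero, as in Remark~\ref{milnor}. Let $\ZZ[\Delta]$ be the face ring in the variables $t_v$. In weight $p$ the complex ends in degrees $p-1$ and $p$ with
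\[
(k^\times\oplus M)\otimes\ZZ[\Delta]^{p-1}\to\ZZ[\Delta]^p\to0.
\]
The map kills $k^\times$ and sends $m\otimes f$ to $(\sum_vm_vt_v)f$.
\end{proof}

In particular every line bundle on $\XXX$ is isomorphic to some $\LL_\chi$, so no twist has been left out.

\section{Integral Chow-Witt Rings of Toric Stacks}

From now on $R=\KMW$ unless stated otherwise. We write $\tA^*(\XXX,\bullet)$ for the ring $\bigoplus_{p,\chi}\tA^p(\XXX,\LL_\chi)$.

We normalize the Euler class $e(\LL)\in\tA^1(\XXX,\LL)$ as the class of the \v Cech cocycle $\ang{l_0}[l_1/l_0]$, where $l_0,l_1$ are local trivializations of $\LL$. Wherever a section $x$ of $\LL$ is invertible, \eqref{mw} gives
\begin{equation}\label{euler}
\ang{l_0}[x/l_0]-\ang{l_1}[x/l_1]=\ang{l_0}[l_1/l_0].
\end{equation}
If $x$ vanishes transversally, the residue of $\ang{l}[x/l]$ is the canonical rank one form on its zero divisor. So $e(\LL)$ is the fundamental class of this divisor, as usual. Likewise $[\VVV(\sigma)]$ is the Euler class $\prod_{v\in\sigma}e(\LL_v)$ of $\bigoplus_{v\in\sigma}\LL_v$ (cf. \cite{Fa2}).

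\begin{Definition}[Quadratic Stanley-Reisner ring]\label{sr}
Let $P$ be the $\GW(k)$-algebra generated by commuting units $s_1,\dots,s_n$ of degree $0$ and elements $D_1,\dots,D_n$ of degree $1$, subject to
\[
D_vs^b=\nu^{b_v}s^bD_v,\quad D_wD_v=\nu D_vD_w\ \ (v\ne w),\quad \prod_{v\in\sigma}D_v=0\ \ (\sigma\notin\Delta).
\]
It is a monomial quotient of a skew polynomial ring, with basis the $s^bD^\alpha$ for $b\in\ZZ^n$ and $\supp\alpha\in\Delta$. The rules
\[
\delta s_v=D_v,\qquad \delta D_v=0,\qquad \delta(xy)=(\delta x)y+\nu^{\deg x}x\,\delta y
\]
respect the relations and define a $\GW(k)$-linear map $\delta:P\to P$. Explicitly,
\[
\delta(s^bD^\alpha)=E_bD^\alpha,\qquad E_b=\sum_v(b_v)_\epsilon\,s^{b-e_v}D_v.
\]
The set $Z=\{x\in P\mid\delta x\in hP\}$ is a subalgebra. Let $\mathfrak a\subset Z$ be the ideal generated by
\begin{equation}\label{lin}
I(k)E_b,\qquad E_{b+m}-E_b,\qquad hs^{b+m}-hs^b,\qquad s^{2m}-1
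\end{equation}
for $b\in\ZZ^n$ and $m\in M$. The {\it quadratic Stanley-Reisner ring} is
\[
\tSR_{(\Delta,M)}=Z/\mathfrak a.
\]
\end{Definition}

Modulo $h$ the map $\delta$ is an odd derivation, and its square vanishes on the generators. Hence $\delta P\subset Z$, and the elements \eqref{lin} do lie in $Z$. For $a\in\ZZ^n$ let $P_a$ be the span of the monomials $s^{a-\alpha}D^\alpha$. The map $\delta$ preserves this grading, so $Z=\bigoplus_aZ_a$. The ring $\tSR_{(\Delta,M)}$ is graded by the degree and by the class of $a$ in $\Gamma$. Lemma~\ref{simp} below lists generators of $Z$.

\begin{Theorem}\label{main2}
For every field $k$ and every pair $(\Delta,M)$ there is an isomorphism of $(\NN\times\Gamma)$-graded $\GW(k)$-algebras
\[
\tSR_{(\Delta,M)}\stackrel{\sim}{\longrightarrow}\tA^*(\XXX_{(\Delta,M)},\bullet)
\]
which sends $E_b$ to $e(\LL_b)$, and in particular $D_v$ to $[\VVV(\{v\})]$. The forgetful map to $A^*(\XXX_{(\Delta,M)})$ takes ranks of coefficients and sets $s_v=1$. The relation \textup{(*)} holds for disjoint $\sigma$ and $\tau$.
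\end{Theorem}

We first describe the Koszul complex near its diagonal. Let $\Kos^{p,q}$ be the part of $\Kos_{(\Delta,M)}$ of degree $p$ and weight $q$. Sending generators to generators defines a ring homomorphism $\phi:P\to\bigoplus_p\Kos^{p,p}$. Put
\[
N=\sum_{m\in M}(s^{2m}-1)P,\qquad J=I(k)P+\sum_{m\in M}(s^m-1)P.
\]

\begin{Proposition}\label{diag}
\begin{enumerate}
\item[(i)] The map $\phi$ is surjective, with kernel $N+hJ$.
\item[(ii)] We have $d\phi=\eta\,\phi\delta$, and the kernel of $\eta\phi$ is $N+hP$.
\item[(iii)] The coboundaries in $\bigoplus_p\Kos^{p,p}$ form the subgroup $\phi(\delta J)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
We saw that $s^{2m}=1$ in $B$, so $\phi$ kills $N$. In the notation of \eqref{basis}, the $\GW(k)$-module $P/N$ is free on the elements
\[
f_{b,\kappa,\alpha}=s^b\prod_{j\in\kappa}(s^{m^j}-1)\,D^\alpha,
\qquad\text{and}\qquad
\phi(f_{b,\kappa,\alpha})=\eta^{|\kappa|}s^bu_\kappa D^\alpha.
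\]
Since $hI(k)=0$, the image of $hJ$ in $P/N$ is spanned by the $hf_{b,\kappa,\alpha}$ with $\kappa\ne\emptyset$. By Lemma~\ref{chart} and \eqref{free},
\[
\Kos^{p,q}=\bigoplus_{b,\,\kappa,\,|\alpha|=p}\KMW_{q-p-|\kappa|}(k)\,s^bu_\kappa D^\alpha.
\]
The map $\eta^j:\GW(k)\to\KMW_{-j}(k)$ is bijective for $j=0$, and surjective with kernel $(h)$ for $j>0$. This proves (i) and determines the kernel of $\eta\phi$.

The element $\eta$ is central and $\eta\nu=-\eta$. So $d\phi$ and $\eta\phi\delta$ satisfy the same Leibniz rule. They agree on generators, which proves (ii).

The formula for $\Kos^{p,q}$ shows that $\Kos^{p-1,p}$ is additively generated by the elements $c\,\phi(x)$ and $u_m\phi(x)$, where $c\in\KMW_1(k)$, $m\in M$ and $\deg x=p-1$. We have
\begin{align*}
d(c\,\phi(x))&=\eta c\,\phi(\delta x)=\phi\delta(\eta c\,x),\\
d(u_m\phi(x))&=\phi\big(E_mx+(s^m-1)\delta x\big)=\phi\delta\big((s^m-1)x\big).
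\end{align*}
As $\eta\KMW_1(k)=I(k)$, this proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
Choose a set $\Omega\subset\ZZ^n$ of representatives of $\ZZ^n/2M$, and put $P_\Omega=\bigoplus_{a\in\Omega}P_a$ and $Z_\Omega=Z\cap P_\Omega$. The element $s^{2m}$ is a central unit of $Z$. It carries $P_a$ onto $P_{a+2m}$ and $Z_a$ onto $Z_{a+2m}$. Therefore
\begin{equation}\label{split}
P=P_\Omega\oplus N,\qquad Z=Z_\Omega\oplus N',\qquad\text{where } N'=\sum_{m\in M}(s^{2m}-1)Z.
\end{equation}
In particular $Z\cap N=N'$.

By Proposition~\ref{diag} (i), every element of $\bigoplus_p\Kos^{p,p}$ is $\phi(x)$ for some $x\in P_\Omega$. By (ii) it is a cocycle exactly when $\delta x\in N+hP$. Since $\delta x\in P_\Omega$, this means $x\in Z$. So $\phi$ maps $Z$ onto the cocycles, and Theorem~\ref{main} gives a surjective ring homomorphism $Z\to\tA^*(\XXX,\bullet)$. By (i) and (iii), and because $\delta J+hJ\subset Z$, its kernel is
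\begin{equation}\label{ker}
Z\cap(\delta J+hJ+N)=\delta J+hJ+N'.
\end{equation}
This ideal contains the elements \eqref{lin}. Conversely, $\delta J$ is spanned over $\GW(k)$ by $I(k)E_bD^\alpha$ and the $(E_{b+m}-E_b)D^\alpha$, and $hJ$ is spanned by the $(hs^{b+m}-hs^b)D^\alpha$. As $D^\alpha\in Z$, the kernel equals $\mathfrak a$.

Next we identify $E_b$. By naturality we may work on $\XXX_V$, where $E_b$ is a global section of $\NNN^V$. For a local trivialization $l$ of $\LL_b$, put $c_l=\ang{l}[y^b/l]\in\NNN^V_0$. The calculation in Lemma~\ref{chart} gives $dc_l=E_b$. Formula \eqref{euler} with $x=y^b$ gives $c_{l_0}-c_{l_1}=\ang{l_0}[l_1/l_0]$. Hence $E_b$ is cohomologous to the \v Cech cocycle of $e(\LL_b)$.

The description of the forgetful map follows from naturality for $\KMW\to\KM$ and Corollary~\ref{chow}. Finally, $(1-\nu)D_v=(1-\nu)E_{e_v}$ lies in $\mathfrak a$. So the classes $D_v$ commute in $\tSR_{(\Delta,M)}$, and (*) follows.
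\end{proof}

We now make $Z$ explicit. For $a\in\ZZ^n$ let $\Delta_a$ be the full subcomplex of $\Delta$ on $\{v\mid a_v\text{ is odd}\}$. We use augmented cochains, so that $\tH^{-1}(\{\emptyset\};\ZZ)=\ZZ$. A {\it simplicial element} of degree $p$ is a sum
\[
\sum_{\sigma\in\Delta_a,\ |\sigma|=p}w_\sigma\,s^{a-e_\sigma}D^{e_\sigma}\qquad(w_\sigma\in\GW(k))
\]
such that the images of the $w_\sigma$ in $\W(k)$ form a simplicial $(p-1)$-cocycle of $\Delta_a$.

\begin{Lemma}\label{simp}
Let $Q_a$ be the complex of free abelian groups obtained from $(P_a,\delta)$ by using coefficients in $\ZZ$ with $\nu=-1$, so that $P_a/hP_a=Q_a\otimes\W(k)$. Then $Q_a$ is the direct sum of a contractible complex and the augmented cochain complex $\widetilde C^{*-1}(\Delta_a;\ZZ)$. Consequently the $\GW(k)$-module $Z$ is spanned by the $hs^bD^\alpha$, the $E_bD^\alpha$ and the simplicial elements.
\end{Lemma}

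\begin{proof}
In the basis $z_\alpha=s^{a-\alpha}D^\alpha$, the differential of $Q_a$ is
\[
\delta z_\alpha=\sum_{v\,:\,a_v-\alpha_v\text{ odd}}(-1)^{\alpha_1+\dots+\alpha_{v-1}}z_{\alpha+e_v}.
\]
So $Q_a$ is the quotient of $C_1\otimes\dots\otimes C_n$ by the monomials whose support is not in $\Delta$. Here $C_v$ has basis $z_0,z_1,\dots$, with $\delta z_j=z_{j+1}$ if $a_v-j$ is odd and $\delta z_j=0$ otherwise.

Write $C_v=C_v'\oplus C_v''$. The subcomplex $C_v'$ is spanned by $z_0$ if $a_v$ is even, and by $z_0,z_1$ if $a_v$ is odd. The subcomplex $C_v''$ is spanned by the other basis elements. It is a sum of complexes $z_j\mapsto z_{j+1}$ with $j\ge1$, so it has a contraction that preserves supports. Therefore every summand of $Q_a$ with a factor $C_v''$ is contractible. The remaining summand has basis $z_{e_\sigma}$ $(\sigma\in\Delta_a)$, and its differential is the simplicial coboundary. The last assertion follows because $Z_a$ is the preimage of the cocycles of $P_a/hP_a$.
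\end{proof}

The {\it level} $\ell$ of $k$ is the least number of squares with sum $-1$, or $\infty$ if $k$ is formally real. The element $1\in\W(k)$ has order $2\ell$. If $\ell$ is finite, it is a power of $2$, and $\W(k)$ is a local ring whose maximal ideal is the image of $I(k)$ (\cite[Chapter III]{MH}). As $I(k)$ embeds in $\W(k)$, the element $1-\nu$ has order $\ell$. So the subring
\[
\Lambda=\ZZ[\nu]=\ZZ\oplus\ZZ(1-\nu)\subset\GW(k)
\]
depends only on $\ell$. Let $F=\bigoplus F^p_\chi$ be the ring given by Definition~\ref{sr} with $\Lambda$ and $\ZZ(1-\nu)$ in place of $\GW(k)$ and $I(k)$. Let $\Omega_\chi\subset\Omega$ be the finite set of elements that map to $\chi\in\Gamma$. By \eqref{split}, each $F^p_\chi$ is a finitely generated abelian group. We write $\W(k)/\ZZ$ for the cokernel of $\ZZ\to\W(k)$.

\begin{Corollary}\label{add}
\begin{enumerate}
\item[(i)] The ring $\bigoplus_{p,\chi}H^p(\XXX,\WW(\LL_\chi))$ is the quotient of $\tA^*(\XXX,\bullet)$ by the span of the $hs^bD^\alpha$ and the $E_bD^\alpha$, and
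\[
H^p(\XXX,\WW(\LL_\chi))\cong\bigoplus_{a\in\Omega_\chi}\tH^{p-1}(\Delta_a;\W(k)).
\]
\item[(ii)] The ring $\tA^*(\XXX,\bullet)$ is generated by elements of degree zero and Euler classes of line bundles if and only if $\Delta$ is the set of all subsets of some $\sigma\subset V$.
\item[(iii)] There are isomorphisms of abelian groups
\[
\tA^p(\XXX,\LL_\chi)\cong F^p_\chi\oplus\bigoplus_{a\in\Omega_\chi}\tH^{p-1}(\Delta_a;\W(k)/\ZZ).
\]
\end{enumerate}
\end{Corollary}

\begin{proof}
(i). Take $R=\KMW[\eta^{-1}]$. The bases in the proof of Proposition~\ref{diag} identify the Koszul complex with $(P/(N+hP))[\eta^{\pm1}]$, with differential $\eta\delta$. By \eqref{split}, $P/(N+hP)=\bigoplus_{a\in\Omega}P_a/hP_a$, and its cohomology is $Z/(hP+\delta P+N')$. Now apply Theorems~\ref{main} and \ref{main2} and Lemma~\ref{simp}.

(ii). If $\Delta$ has this form, so does every $\Delta_a$. By (i), the part of positive degree is then spanned by the $hs^bD^\alpha$ and the $E_bD^\alpha$. Otherwise $\Delta$ has a minimal non-face $\sigma$ with $|\sigma|\ge2$. For $a=e_\sigma$ the complex $\Delta_a$ is a sphere of dimension $|\sigma|-2$, so $H^{|\sigma|-1}(\XXX,\WW(\LL_a))\ne0$. This group is a quotient of $\tA^{|\sigma|-1}(\XXX,\LL_a)$, while Euler classes of line bundles map to zero in $\WW$-cohomology.

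(iii). We claim that $I(k)=\ZZ(1-\nu)\oplus I'$ for some subgroup $I'$. If $\ell=\infty$, half of a signature gives a retraction onto $\ZZ(1-\nu)$. If $\ell$ is finite, regard $I(k)$ as the maximal ideal of $\W(k)$, so that $1-\nu$ becomes $2$. If $2^j=2^jw$ with $w\in I(k)$, then $2^j=0$ because $1-w$ is a unit. Hence the cyclic $2$-group generated by $2$ is a pure subgroup of $I(k)$. A finite pure subgroup is a direct summand, and the claim follows.

Thus $\GW(k)=\Lambda\oplus I'$, the element $\nu$ acts on $I'$ by $-1$, and $I'\cong\W(k)/\ZZ$. Denote the objects defined over $\Lambda$ by a subscript. Then $P=P_\Lambda\oplus P'$ compatibly with $\delta$, where $P'=\bigoplus_aQ_a\otimes I'$. Since $hP'=0$, we have $Z=Z_\Lambda\oplus Z'$ with $Z'=\ker(\delta|_{P'})$. Also $J=J_\Lambda\oplus P'$. So \eqref{ker} becomes
\[
\mathfrak a=\mathfrak a_\Lambda\oplus\Big(\delta P'+\sum_{m\in M}(s^{2m}-1)Z'\Big).
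\]
Therefore $Z/\mathfrak a=F\oplus\bigoplus_{a\in\Omega}H^*(Q_a\otimes I')$, and Lemma~\ref{simp} finishes the proof.
\end{proof}

\begin{Example}\label{exam}
The first example shows the effect of stabilizers, and the second that of the base field.

\begin{enumerate}
\item[(i)] (Classifying stacks). Let $n=1$, $\Delta=\{\emptyset,\{1\}\}$ and $M=2r\ZZ$ with $r\ge1$. Then $\XXX$ is a line bundle over $B\mu_{2r}$, and $A^p(\XXX)=\ZZ/2r$ for $p\ge1$. Fix $p\ge1$ and a twist $j+p$.

If $j$ is odd, the group is generated by $z=hs^jD^p$. The relations \eqref{lin} reduce to $rz=0$. If $j$ is even, it is generated by $z=s^jD^p$ and $z'=s^{j+2r}D^p$. Both are killed by $I(k)$, and the remaining relations reduce to $2z'=2z$ and $(2r+1)z'=z$. Hence
\[
\tA^p(B\mu_{2r},\LL_{j+p})\cong
\begin{cases}\ZZ/r&(j\text{ odd}),\\ \ZZ/4r&(j\text{ even}),\end{cases}
\]
in every characteristic. This agrees with the computation in \cite{DM}.

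By Corollary~\ref{add} (i), the sheaf $\WW(\LL_1)$ has no cohomology. The exact sequence $0\to\mathbf I(\LL_1)\to\WW(\LL_1)\to\ZZ/2\to0$ then gives $H^1(\XXX,\mathbf I(\LL_1))=\ZZ/2$. The fiber product of this group with $A^1(\XXX)$ over $A^1(\XXX)/2$ has order $2r$, whereas $\tA^1(\XXX,\LL_1)$ has order $4r$. So the fiber product formula does not extend to toric stacks.

\item[(ii)] (A projective fivefold). Let $\Delta_0$ be the triangulation of the real projective plane with six vertices. Its minimal non-faces are ten triangles. Identify its vertices with the rays of the fan of $\mathbb P^5$, and make star subdivisions at the ten corresponding cones, one after another. We obtain a smooth projective toric variety $X$. If $a$ is the indicator vector of the six original rays, then $\Delta_a=\Delta_0$. (Prescribed full subcomplexes are used in \cite{CP} to produce torsion in real toric manifolds.)

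Let $k=\QQ$. By Corollary~\ref{add} (i), the $\GW(\QQ)$-module $\tA^2(X,\LL_a)$ surjects onto $H^1(\Delta_0;\W(\QQ))$, which is the ideal of elements of $\W(\QQ)$ killed by $2$. This ideal lies in $I(\QQ)$, and it contains $1-\ang{q}$ for every prime $q\equiv1\bmod4$. These elements are independent in $I(\QQ)/I(\QQ)^2=\QQ^\times/\QQ^{\times2}$, on which $\GW(\QQ)$ acts through $\ZZ/2$. Hence $\tA^2(X,\LL_a)$ is not a finitely generated $\GW(\QQ)$-module.

Classes of degree zero are central, and each $\tA^0(X,\LL_\chi)$ is a finitely generated module by Lemma~\ref{simp}. It follows that $\tA^*(X,\bullet)$ is not a finitely generated $\GW(\QQ)$-algebra.
\end{enumerate}
\end{Example}

\begin{thebibliography}{99}

\bibitem{BM}
J. Barge and F. Morel,
Groupe de Chow des cycles orient\'es et classe d'Euler des fibr\'es vectoriels,
C. R. Acad. Sci. Paris 330 (2000), 287--290.

\bibitem{CP}
S. Choi and H. Park,
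On the cohomology and their torsion of real toric objects,
Forum Math. 29 (2017), 543--553.

\bibitem{C}
D. Cox,
The homogeneous coordinate ring of a toric variety,
J. Algebraic Geom. 4 (1995), 17--50.

\bibitem{DM}
A. Di Lorenzo and L. Mantovani,
Equivariant Chow-Witt groups and moduli stacks of elliptic curves,
Doc. Math. 28 (2023).

\bibitem{EG}
D. Edidin and W. Graham,
Equivariant intersection theory,
Invent. Math. 131 (1998), 595--634.

\bibitem{EM}
D. Edidin and Y. More,
Integration on Artin toric stacks and Euler characteristics,
arXiv:1201.2104.

\bibitem{Fa}
J. Fasel,
The Chow-Witt ring,
Doc. Math. 12 (2007), 275--312.

\bibitem{Fa3}
J. Fasel,
The projective bundle theorem for $\mathbf I^j$-cohomology,
J. K-Theory 11 (2013), 413--464.

\bibitem{Fa2}
J. Fasel,
Lectures on Chow-Witt groups,
in Motivic homotopy theory and refined enumerative geometry, Contemp. Math. 745, Amer. Math. Soc. (2020).

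\bibitem{Fr}
M. Franz,
The cohomology rings of real toric spaces and smooth real toric varieties,
arXiv:2008.08961.

\bibitem{GS}
A. Geraschenko and M. Satriano,
Toric stacks I: The theory of stacky fans,
Trans. Amer. Math. Soc. 367 (2015), 1033--1071.

\bibitem{HW}
J. Hornbostel and M. Wendt,
Chow-Witt rings of classifying spaces for symplectic and special linear groups,
J. Topol. 12 (2019), 916--966.

\bibitem{Ho}
W. Hornslien,
Polyhedral products in abstract and motivic homotopy theory,
arXiv:2406.13540.

\bibitem{I}
I. Iwanari,
Integral Chow rings of toric stacks,
arXiv:0705.3524.

\bibitem{JT}
Y. Jiang and H.-H. Tseng,
The integral (orbifold) Chow ring of toric Deligne-Mumford stacks,
arXiv:0707.2972.

\bibitem{La}
A. Lachmann,
Chow-Witt rings of classifying spaces of products of multiplicative and cyclic groups,
preprint.

\bibitem{LLX}
H. Liu, T. Liu and G. Xu,
A fan algorithm for Chow-Witt rings of smooth projective toric varieties,
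arXiv:2609.26082.

\bibitem{LP}
H. Liu and K. Peng,
Cellular $\AAAA^1$-homology of smooth toric varieties,
arXiv:2505.04520.

\bibitem{MH}
J. Milnor and D. Husemoller,
Symmetric Bilinear Forms,
Springer-Verlag (1973).

\bibitem{Mo2}
F. Morel,
An introduction to $\AAAA^1$-homotopy theory,
in Contemporary developments in algebraic $K$-theory, ICTP Lect. Notes XV (2004), 357--441.

\bibitem{Mo}
F. Morel,
$\AAAA^1$-Algebraic Topology over a Field,
Lecture Notes in Math. 2052, Springer-Verlag (2012).

\bibitem{Su}
S. Suzuki,
The integral Chow ring of smooth non-strict toric stacks,
arXiv:2604.01677.

\bibitem{To}
B. Totaro,
The Chow ring of a classifying space,
in Algebraic $K$-theory, Proc. Sympos. Pure Math. 67, Amer. Math. Soc. (1999), 249--281.

\end{thebibliography}
\end{document}
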